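\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Osb}{\overline{\Omega^*}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Div}{div}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\title{A short proof of global regularity for generated Jacobian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Rankin's theorem that Aleksandrov solutions of the second boundary value problem for generated Jacobian equations are $C^3$ up to the boundary. The weak solution serves as a supersolution in the method of continuity, and this produces smooth solutions of the same problem converging to it from below. The argument needs no strict convexity, interior regularity, uniqueness theorem or degree theory. The obliqueness and second derivative estimates are proved in full. The monotonicity condition A4w is not used.
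\end{abstract}

\maketitle

\section{Introduction}

Generated Jacobian equations, introduced by Trudinger \cite{T14}, describe maps which carry one density to another in optimal transport and geometric optics. With their natural boundary condition they read
\begin{equation}\label{gje}
|\det DY(\cdot,u,Du)|=\frac{f}{f^*(Y(\cdot,u,Du))}\ \text{ in }\Omega,\qquad Y(\cdot,u,Du)(\Omega)=\Omega^*,
\end{equation}
where $Y$ comes from a generating function $g$. When $Y=Du$, global regularity is due to Delano\"e \cite{D} in two dimensions and to Caffarelli \cite{C} and Urbas \cite{U} in general. Trudinger and Wang \cite{TW} treated optimal transport under A3w, the weak form of the condition of Ma, Trudinger and Wang \cite{MTW}. In those cases solutions differ by constants, so one smooth solution is enough. This fails when $Y$ depends on $u$. Jiang and Trudinger \cite{JT14,JT18} proved that smooth solutions of \eqref{gje} exist, and the regularity of an arbitrary Aleksandrov solution is the main theorem of Rankin's thesis \cite[Theorem 6.1]{R}. We prove it in the following form. The terminology is that of \cite{R} and is recalled in Section \ref{s:g}.

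\begin{theorem}\label{main}
Let $g$ be a generating function satisfying A3w. Let $\Omega,\Omega^*$ be $C^4$ domains with $\Ob\subset U$ and $\Osb\subset V$. Let $f\in C^2(\Ob)$ and $f^*\in C^2(\Osb)$ be positive, with $\int_\Omega f=\int_{\Omega^*}f^*$. Suppose $u$ is a $g$-convex Aleksandrov solution of \eqref{gje}, and that $\Omega$ is uniformly $g$-convex and $\Omega^*$ uniformly $g^*$-convex with respect to $u$. Then $u\in C^{3,\alpha}(\Ob)$ for every $\alpha\in(0,1)$.
\end{theorem}

The statement in \cite{R} has two further hypotheses, A4w and A5. Its proof establishes strict $g$-convexity of $u$, then interior regularity, then uniqueness for regular solutions which intersect. Finally it builds a globally smooth solution intersecting $u$, by degree theory on perturbed domains. Trudinger \cite{T23} later removed A4w by means of strict convexity estimates. He also pointed out the simplest route previously known to us: a uniqueness argument from \cite{TW} can replace the strict convexity and interior regularity of $u$ \cite[Remark 4.3]{T23}. That route still requires the estimates of \cite{JT14} and the existence theory of \cite{JT18,R21}. The versions in \cite{R21,T23} assume convexity of the domains for a whole interval of heights. We assume it only with respect to $u$, as in the thesis.

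Our plan is to show that $u$ is a uniform limit of smooth solutions of \eqref{gje} itself, with the same domains and densities. An a priori estimate then finishes the proof. We construct a smooth $u_0$ just below $u$ which satisfies the boundary condition, and multiply the right-hand side of the equation by $\gamma(v-u_0)$, where $v$ is the unknown. The function $\gamma\le1$ is so small at $0$ that $u_0$ is a subsolution, and it reaches $1$ so early that $u$ is a supersolution. The method of continuity gives a smooth solution $v$ between $u_0$ and $u$. Mass balance then forces $\gamma(v-u_0)\equiv1$.

Sections \ref{s:g} and \ref{s:adm} contain the convexity theory and a comparison principle. The ideas here are known. Lemma \ref{loeper} is a boundary form of Loeper's principle \cite{L,LoT}, Lemma \ref{adm} follows \cite{TW}, and the argument for Lemma \ref{comp} goes back to Aleksandrov, by way of McCann \cite{M} and Rankin \cite[Lemma 5.4]{R}. In Section \ref{s:start} we construct $u_0$. We use the normal rays of \cite{TW,JT18}, but an explicit boundary layer replaces their extension, mollification and change of domains. Section \ref{s:est} follows the general scheme of \cite{U,TW,JT14}, with three changes:
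\begin{itemize}
\item Obliqueness comes from one barrier, without the Urbas formula.
\item The exponential barrier of \cite{JT14,JT17} is built from a foliation, which makes A4w unnecessary.
\item One test function handles interior and boundary maxima together, in the spirit of \cite{LTU}.
\end{itemize}
Section \ref{s:cont} completes the proof. Exponential factors in $v-u_0$ occur in the homotopies of \cite{TW,JT18,R}. The difference here is that $\gamma$ is capped at $1$ and the weak solution is the upper barrier.

\subsection*{Conventions and standard results}
Repeated indices are summed, $jv(x)=(x,v(x),Dv(x))$ is the jet of $v$, and $\alpha\in(0,1)$ is fixed. We use the maximum principle, including its strong form in $W^{2,n}_{\rm loc}$ \cite[Theorem 9.6]{GT}, and Hopf's lemma. Beyond these we quote only two facts, both about uniformly elliptic equations.

\smallskip\noindent\textbf{(E1)} \cite[\S6.7]{GT}. On a bounded $C^{2,\alpha}$ domain, take a uniformly elliptic linear operator with $C^\alpha$ coefficients and a strictly oblique boundary operator with $C^{1,\alpha}$ coefficients. If the resulting map $C^{2,\alpha}(\Ob)\to C^\alpha(\Ob)\times C^{1,\alpha}(\partial\Omega)$ is injective, then it is an isomorphism.

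\smallskip\noindent\textbf{(E2)} Let $\Omega$ be a bounded $C^4$ domain with outer normal $\nu$. Let $A,B$ be $C^2$ and $G$ be $C^3$ near a compact set $\cN$. Suppose $v\in C^{2,\alpha}(\Ob)$ has its jets in $\cN$, that $D^2v>A(jv)$, and that
\[
\log\det[D^2v-A(jv)]=B(jv)\text{ in }\Omega,\qquad G(jv)=0,\quad G_p(jv)\cdot\nu\ge c>0\text{ on }\partial\Omega .
\]
Then $v\in C^{3,\alpha}(\Ob)\cap W^{4,n}_{\rm loc}(\Omega)$, and $\|v\|_{C^{3,\alpha}}$ is bounded in terms of $\alpha,\Omega,\cN,c$, the norms of $A,B,G$, and $\|v\|_{C^2}$. This is the H\"older estimate for second derivatives of Lieberman and Trudinger \cite{LT}, followed by the linear theory \cite[\S6.7 and Theorem 9.19]{GT}. It is used in the same way in \cite{TW,JT18,R}.

\section{Generating functions and $g$-convexity}\label{s:g}

We first recall the definitions and then derive the consequences of A3w that we need.

\subsection*{Generating functions}
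Let $\Gamma\subset\R^n\times\R^n\times\R$ be bounded and open, and suppose each $I_{x,y}=\{z;(x,y,z)\in\Gamma\}$ is an interval. A \emph{generating function} is a function $g\in C^4(\overline\Gamma)$ with the following properties.
\begin{itemize}
\item[\textbf{A0.}] There are domains $U,V$ and an open interval $J$ with $J\subset g(x,y,I_{x,y})$ for all $x\in\overline U$, $y\in\overline V$.
\item[\textbf{A1.}] The map $(x,y,z)\mapsto(x,g,g_x)$ is injective on $\Gamma$. Its image $\cU$, whose points we write as $(x,r,p)$, is convex in $p$.
\item[\textbf{A1$^*$.}] The map $Q=g_y/g_z$ is injective in $x$.
\item[\textbf{A2.}] On $\overline\Gamma$ we have $g_z<0$, and $E=g_{xy}-g_{xz}\otimes g_y/g_z$ is invertible.
\end{itemize}
Thus $\cU$ is open, the inverse $(x,Y,Z)$ of the map in A1 is $C^3$, and the matrices $Y_p=E^{-1}$ and $D_xQ=E^T/g_z$ are invertible. Put $A=g_{xx}(x,Y,Z)\in C^2(\cU)$. The remaining hypothesis is
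\begin{itemize}
\item[\textbf{A3w.}] $A_{ij,p_kp_l}\xi_i\xi_j\eta_k\eta_l\ge0$ on $\cU$ whenever $\xi\cdot\eta=0$.
\end{itemize}
Splitting $\eta$ into its parts parallel and orthogonal to $\xi$ gives, on compact subsets of $\cU$,
\begin{equation}\label{a3w}
A_{ij,p_kp_l}\xi_i\xi_j\eta_k\eta_l\ge-C|\xi||\eta||\xi\cdot\eta|\quad\text{for all }\xi,\eta.
\end{equation}
The dual generating function is defined by $g(x,y,g^*(x,y,r))=r$. It is strictly decreasing in $r$. For $x\in\Ob$ and $r\in J$, the map $y\mapsto g_x(x,y,g^*(x,y,r))$ is a diffeomorphism on $V$ with inverse $Y(x,r,\cdot)$. We denote the image of $\Omega^*$ by $\Omega^*_{x,r}$.

For $v\in C^2$ with jets in $\cU$, and any $C^2$ function $F$, write
\[
Tv=Y(jv),\qquad W[v]=D^2v-A(jv),\qquad \nabla^2_vF=D^2F-A_{p_k}(jv)D_kF.
\]
A \emph{$g$-affine} function $\ell=g(\cdot,y,z)$ has $W[\ell]=0$ and $T\ell\equiv y$. Differentiating the latter gives the first identity below, and the second follows from it:
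\begin{equation}\label{DT}
Y_{x_i}+Y_rp_i+Y_{p_k}A_{ki}=0\ \text{ on }\cU,\qquad DTv=Y_pW[v].
\end{equation}

Next differentiate $g_{xx}=A(x,g,g_x)$ in $z$ and in $y$. We see that $g_z$ and the components of $g_y=g_zQ$ solve $\nabla_\ell^2F=A_rF$. With $\sigma=\log|g_z|$, the product rule gives $\nabla_\ell^2Q(\xi,\xi)=-2D_\xi\sigma\,D_\xi Q$. So if $F=\tilde F\circ Q(\cdot,y,z)$, then
\begin{equation}\label{Q}
\nabla_\ell^2F(\xi,\xi)+2D_\xi\sigma\,D_\xi F=D^2\tilde F(D_\xi Q,D_\xi Q).
\end{equation}
The linearisation of $W$ at $\ell$ is $\nabla^2_\ell-A_r$. Applied to $|g_z|F$, it gives $|g_z|$ times the left side of \eqref{Q}. Hence, on any compact subset of $\Gamma$ and for small $\epsilon>0$,
\begin{equation}\label{geps}
g^\epsilon:=g+\epsilon|g_z||Q|^2\quad\text{satisfies}\quad W[g^\epsilon(\cdot,y,z)]=2\epsilon|g_z|(D_xQ)^TD_xQ+O(\epsilon^2)>0 .
\end{equation}

\subsection*{Aleksandrov solutions}
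A \emph{support} of $u$ at $x\in\Omega$ is a function $g(\cdot,y,z)\le u$, with $y\in V$, which equals $u$ at $x$. Limits of supports also count as supports, and this defines them at boundary points. The set of $y$ belonging to supports at $x$ is $Yu(x)$. We call $u$ \emph{$g$-convex} if it has a support at every point and all its supports are defined on $\Ob$ with values in $J$. These are the ``very nice'' functions of Guillen and Kitagawa \cite[Definition 4.18]{GK}, the class adopted in \cite[\S1.1]{R}. Such a $u$ is Lipschitz on $\Ob$ and takes values in $J$.

Extend $f^*$ by zero. A $g$-convex $u$ is an \emph{Aleksandrov solution} of \eqref{gje} if
\[
\int_{Yu(\omega)}f^*=\int_\omega f\quad\text{for all Borel }\omega\subset\Omega,
\]
and in addition $\Omega^*\subset Yu(\Ob)$ and $Yu(x)\subset\Osb$ for almost every $x$.

The convexity hypotheses of Theorem \ref{main} mean that $Q(\Omega,y,z)$ is uniformly convex for each support $g(\cdot,y,z)$, and that $\Omega^*_{x,u(x)}$ is uniformly convex for each $x\in\Ob$. A bounded $C^2$ domain with positive boundary curvatures is convex. Both properties therefore survive small changes of $(y,z)$ and of the height $u(x)$.

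From now on we assume the hypotheses of Theorem \ref{main}. For $y\in\Osb$ put
\[
u^*(y)=\max_{x\in\Ob}g^*(x,y,u(x)),\qquad \ell_y=g(\cdot,y,u^*(y)).
\]
Each $y\in\Osb$ belongs to a support, which must be $\ell_y$. It touches $u$ exactly where the maximum above is attained. We have $u=\max_{y\in\Osb}\ell_y$ almost everywhere, hence on all of $\Ob$. Define the compact sets
\[
K_x=\{D\ell_y(x);\ y\in\Osb,\ \ell_y(x)=u(x)\},\qquad \cK=\{(x,u(x),p);\ x\in\Ob,\ p\in K_x\}.
\]

Take $\phi,\phi^*\in C^4(\R^n)$ which are negative in $\Omega,\Omega^*$ respectively, positive outside the closures, and have nonzero gradient on the boundaries. Put $G=\phi^*\circ Y\in C^3(\cU)$, so that $G(x,r,\cdot)$ is a defining function for $\Omega^*_{x,r}$. By \eqref{Q} and the convexity hypotheses, $D^2\phi-A_{p_k}\phi_k$ is positive on $(D\phi)^\perp$ at points of $\cK\cap\{\phi=0\}$. Likewise $G_{pp}$ is positive on $G_p^\perp$ at points of $\cK\cap\{G=0\}$. Replacing $\phi,\phi^*$ by $e^{K\phi}-1$ and $e^{K\phi^*}-1$, with $K$ large, makes these matrices positive definite. So there are $c_0>0$ and a compact neighbourhood $\cN\subset\cU$ of $\cK$ such that
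\begin{equation}\label{conv}
\begin{aligned}
D^2\phi-A_{p_k}\phi_k\ge c_0I\ \text{ and }\ |D\phi|&\ge c_0&&\text{on }\cN\cap\{|\phi|\le c_0\},\\
G_{pp}\ge c_0I\ \text{ and }\ |G_p|&\ge c_0&&\text{on }\cN\cap\{|G|\le c_0\}.
\end{aligned}
\end{equation}

\subsection*{The A3w condition}
The next inequality gives both the convexity result below and the global barrier in Section \ref{s:est}.

\begin{lemma}\label{leaf}
Let $J_0$ be a compact interval, and let $S(x,r)$ be $C^2$ near $\Ob\times J_0$ with $S_r<0$. Suppose the level sets of $S$ are locally graphs of functions $\ell$ with jets in $\cU$ and $W[\ell]\ge aI$, where $a\geq0$. Let $v\in C^2(\Ob)$ have values in $J_0$ and jets in a compact set $\cU_0\subset\cU$. Then $k=S(\cdot,v)$ satisfies
\[
\nabla_v^2k(\xi,\xi)\ge|S_r|\big(a|\xi|^2-W[v](\xi,\xi)\big)-C|\xi||D_\xi k|,
\]
where $C$ depends only on $g$, $S$ and $\cU_0$.
\end{lemma}

\begin{proof}
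Fix $x$, let the graph of $\ell$ be the level set through $(x,v(x))$, and put $q=D\ell(x)-Dv(x)$. Subtract the derivatives of the constant function $S(\cdot,\ell)$ from those of $k$. At $x$ this gives
\[
Dk=|S_r|q,\qquad D_{\xi\xi}k=|S_r|D_{\xi\xi}(\ell-v)+O(|\xi||q\cdot\xi|).
\]
Moreover
\[
D^2\ell-D^2v-A_{p_k}(jv)q_k=W[\ell]-W[v]+\big[A(x,v,Dv+q)-A(jv)-A_{p_k}(jv)q_k\big].
\]
By Taylor's formula and \eqref{a3w}, the bracket evaluated on $(\xi,\xi)$ is at least $-C|\xi||q\cdot\xi|$.
\end{proof}

\begin{lemma}\label{loeper}
For $x_0\in\partial\Omega$ the set
\[
\mathcal C=\{p+sD\phi(x_0);\ p\in\conv K_{x_0},\ s\ge0\}\cap\overline{\Omega^*_{x_0,u(x_0)}}
\]
is equal to $K_{x_0}$.
\end{lemma}

\begin{proof}
The set $\mathcal C$ is convex and $K_{x_0}$ is a nonempty closed subset, so it suffices to show $K_{x_0}$ is open in $\mathcal C$. Let $p\in\mathcal C$ be close to $K_{x_0}$, and let $\ell=g(\cdot,y,z)$ have jet $(x_0,u(x_0),p)$. Then $y\in\Osb$ and $\ell$ is close to a support. So $\ell(\Ob)\subset J$ and $Q(\Ob,y,z)$ is convex. We must show that $\ell(x_1)\le u(x_1)$ for each $x_1\in\Ob$.

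Join $x_0$ to $x_1$ by the curve $x_t\in\Ob$ for which $Q(x_t,y,z)$ is affine in $t$. Since $D\phi(x_0)\cdot\dot x_0\le0$ and $p\in\mathcal C$, some $\hat p=D\ell_{\hat y}(x_0)\in K_{x_0}$ has $\hat p\cdot\dot x_0\ge p\cdot\dot x_0$. Put $k(t)=g^*(x_t,\hat y,\ell(x_t))$. Then
\[
k(0)=u^*(\hat y),\qquad k'(0)=|g^*_r|(\hat p-p)\cdot\dot x_0\ge0,\qquad k''\ge-C|k'|.
\]
The last inequality is \eqref{Q} combined with Lemma \ref{leaf} for $S=g^*(\cdot,\hat y,\cdot)$, $v=\ell$ and $a=0$. It shows that $e^{-Ct}k'$ is nondecreasing wherever $k'<0$, so $k'\ge0$ throughout. Hence
\[
g^*(x_1,\hat y,\ell(x_1))\ge u^*(\hat y)\ge g^*(x_1,\hat y,u(x_1)),
\]
that is, $\ell(x_1)\le u(x_1)$.
\end{proof}

\section{Admissible functions and the comparison principle}\label{s:adm}

All our work takes place near $u$. Fix $\delta>0$ so small that $J_0=[\min u-\delta,\max u+\delta]$ lies in $J$, and $\Omega^*_{x,r}$ is convex whenever $x\in\Ob$ and $|r-u(x)|\le\delta$.

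\begin{definition}
A function $v\in C^2(\Ob)$ with jets in $\cU$ is \emph{admissible} if
\[
|v-u|<\delta\ \text{ and }\ W[v]>0\ \text{ on }\Ob,\qquad Tv(\Omega)\subset\Omega^*,\qquad Tv(\partial\Omega)\subset\partial\Omega^*.
\]
For such $v$ we write $\mu[v]=f^*(Tv)|\det DTv|$ and
\[
w=W[v],\qquad h=G(jv),\qquad\beta=G_p(jv),\qquad\theta=\beta\cdot D\phi .
\]
\end{definition}

The function $h$ is negative in $\Omega$ and zero on $\partial\Omega$. By \eqref{DT} we have $Dh=w\beta$, which does not vanish on $\partial\Omega$. Therefore
\begin{equation}\label{chi}
Dh=w\beta=\chi D\phi\ \text{ with }\chi>0,\qquad \theta=w(\beta,\beta)/\chi>0\qquad\text{on }\partial\Omega .
\end{equation}

\begin{lemma}\label{adm}
If $v$ is admissible, then $Tv:\Omega\to\Omega^*$ is a diffeomorphism and
\begin{equation}\label{glob}
g^*(x',Tv(x),v(x'))\le g^*(x,Tv(x),v(x))\quad\text{for all }x,x'\in\Ob .
\end{equation}
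If $\delta$ is small enough, every admissible function has its jets in $\cN$.
\end{lemma}

\begin{proof}
The map $Tv:\Omega\to\Omega^*$ is a proper local diffeomorphism, hence a covering. Since $\Omega^*$ is diffeomorphic to a convex set, $Tv$ is a diffeomorphism.

Take $y\in\Omega^*$ and let $x$ maximise $g^*(\cdot,y,v)$ over $\Ob$. The gradient of this function at $x$ is $|g^*_r|(p-Dv(x))$, where $p\in\Omega^*_{x,v(x)}$ corresponds to $y$. If $x\in\partial\Omega$, then $p-Dv(x)=sD\phi(x)$ with $s\ge0$, so $(p-Dv(x))\cdot\beta\ge0$. This is impossible, because $\beta$ is an outer normal at $Dv(x)$ to the open convex set $\Omega^*_{x,v(x)}$. So $x\in\Omega$ and $p=Dv(x)$, which means $x=(Tv)^{-1}(y)$. This proves \eqref{glob} for $x\in\Omega$, and continuity gives the rest.

Finally, let $v_m$ be admissible with $v_m\to u$ uniformly, and suppose $x_m\to x$ and $Tv_m(x_m)\to y$. By \eqref{glob}, $x$ maximises $g^*(\cdot,y,u)$. Thus $jv_m(x_m)\to j\ell_y(x)\in\cK$, and the last assertion follows by compactness.
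\end{proof}

We now fix such a $\delta$, so that \eqref{conv} is available for every admissible function.

\begin{lemma}\label{comp}
Let $v$ be admissible. Suppose either that $(\tilde v,\tilde f)=(u,f)$, or that $\tilde v$ is admissible and $\tilde f=\mu[\tilde v]$. Then $\omega=\{x\in\Omega;\,v>\tilde v\}$ satisfies
\[
\int_\omega\mu[v]\le\int_\omega\tilde f .
\]
\end{lemma}

\begin{proof}
Write $\tilde T$ for $Yu$ in the first case and $T\tilde v$ in the second. Almost every $y\in\Omega^*$ lies in $\tilde T(x')$ for some $x'\in\Omega$. For $u$, this is because $\int_{Yu(\Omega)}f^*=\int_\Omega f=\int_{\Omega^*}f^*$. Such an $x'$ maximises $g^*(\cdot,y,\tilde v)$. If also $y=Tv(x)$ with $x\in\omega$, then \eqref{glob} gives
\[
g^*(x',y,v(x'))\le g^*(x,y,v(x))<g^*(x,y,\tilde v(x))\le g^*(x',y,\tilde v(x')),
\]
so $x'\in\omega$. Thus $Tv(\omega)\subset\tilde T(\omega)$ up to a null set. Now integrate $f^*$.
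\end{proof}

\section{Global regularity I: construction of the initial function}\label{s:start}

Here we find the starting point for the method of continuity. We smooth a finite maximum of perturbed supports, and then add a thin layer which pushes the boundary gradient out to $\partial\Omega^*_{x,r}$.

\begin{theorem}\label{start}
For each $\delta'\in(0,\delta)$ there is an admissible $u_0\in C^4(\Ob)$ with $u-\delta'<u_0<u$ on $\Ob$.
\end{theorem}

\begin{proof}
\step{Step 1. Approximation without the boundary condition.}
For integers $m>1/\delta'$ we construct $\bar u_m\in C^\infty(\Ob)$ such that
\begin{gather}
u-1/m<\bar u_m<u,\qquad W[\bar u_m]>0\ \text{ on }\Ob,\qquad T\bar u_m(\Ob)\subset\Omega^*,\label{ubar}\\
\text{if }x_m\to x,\text{ then all limit points of }D\bar u_m(x_m)\text{ lie in }\conv K_x.\label{ubar2}
\end{gather}
Choose finitely many $y_k\in\Omega^*$ with $\max_k\ell_{y_k}>u-1/m$. Put $u_k=g^\epsilon(\cdot,y_k,z_k)$, taking first $z_k$ slightly larger than $u^*(y_k)$ and then $\epsilon$ small. By \eqref{geps} we can arrange that
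\[
W[u_k]>0,\quad Tu_k(\Ob)\subset\Omega^*,\quad\|u_k-\ell_{y_k}\|_{C^1}<1/m,\quad u-1/m<\hat u:=\max_ku_k<u .
\]
For large $N$ take the usual smooth maximum $\bar u=N^{-1}\log\sum_ke^{Nu_k}$. The weights $\lambda_k=e^{N(u_k-\bar u)}$ sum to $1$, and
\[
D\bar u=\sum\lambda_kDu_k,\qquad D_{\xi\xi}\bar u=\sum\lambda_kD_{\xi\xi}u_k+N\sum\lambda_k(D_\xi u_k-D_\xi\bar u)^2 .
\]
As $N\to\infty$, the jets of $\bar u$ accumulate only on the compact set
\[
\Sigma=\big\{(x,\hat u(x),p);\ x\in\Ob,\ p\in\conv\{Du_k(x);\,u_k(x)=\hat u(x)\}\big\}.
\]
Convexity of $\Omega^*_{x,\hat u(x)}$ gives $Y(\Sigma)\subset\Omega^*$. So $T\bar u(\Ob)\subset\Omega^*$ for large $N$.

We claim that also $W[\bar u]>0$ for large $N$. If not, $W[\bar u](\xi_N,\xi_N)\le0$ at some $x_N$, with $|\xi_N|=1$, along a sequence $N\to\infty$. We may assume that $x_N$, $\xi_N$ and the weights converge to $x$, $\xi$ and $\lambda_k$. Put $p=\sum\lambda_kDu_k(x)$. Whenever $\lambda_k>0$ we have $u_k(x)=\hat u(x)$. We also have $(Du_k(x)-p)\cdot\xi=0$ for these $k$, since the term with the factor $N$ stays bounded. By A3w, $A(x,\hat u(x),\cdot)(\xi,\xi)$ is convex on hyperplanes orthogonal to $\xi$. This gives the contradiction
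\[
0\ge\sum\lambda_kD_{\xi\xi}u_k(x)-A(x,\hat u(x),p)(\xi,\xi)\ge\sum\lambda_kW[u_k](\xi,\xi)>0 .
\]

So for large $N$ the function $\bar u$ satisfies \eqref{ubar}, and its jets are at distance less than $1/m$ from $\Sigma$. These conditions are open in $C^2(\Ob)$, so some smooth $\bar u_m$ satisfies them too.

To check \eqref{ubar2}, note that $D\bar u_m(x_m)$ is within $1/m$ of a convex combination of $n+1$ vectors $Du_k(x_m')$, where $x_m'\to x$ and $u_k(x_m')=\hat u(x'_m)$. Along a subsequence, each of these $n+1$ functions converges in $C^1$ to some $\ell_y$ with $y\in\Osb$ and $\ell_y(x)=u(x)$. This proves \eqref{ubar2}.

\step{Step 2. Normal rays.}
For $x\in\partial\Omega$, the ray $D\bar u_m(x)+sD\phi(x)$, $s\geq 0$, starts inside the convex set $\Omega^*_{x,\bar u_m(x)}$. It therefore leaves that set transversally, at some $s=a_m(x)>0$. The implicit function theorem gives $a_m\in C^3(\partial\Omega)$. Consider the jets
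\begin{equation}\label{rays}
(x,\bar u_m(x),D\bar u_m(x)+sD\phi(x)),\qquad x\in\partial\Omega,\quad0\le s\le a_m(x).
\end{equation}
By \eqref{ubar2} and Lemma \ref{loeper}, all their limit points as $m\to\infty$ lie in $\cK$. Fix $m$ so large that the jets \eqref{rays} lie in $\cN$, and drop the index $m$.

Choose $\rho\in C^4(\Ob)$, negative in $\Omega$, with $\rho=0$ and $D\rho=aD\phi$ on $\partial\Omega$. The standard construction is as follows. In local $C^4$ coordinates $(x',t)$ with $t=\phi$, take $t\int a(x'+tz)\zeta(z)\,dz$, where $\zeta$ is a mollifier. After an integration by parts, its first derivatives have the form $\int a(x'+tz)\tilde\zeta(z)\,dz$, so they are $C^3$. Glue these functions and $\phi$ by a partition of unity.

\step{Step 3. The boundary layer.}
For small $\epsilon>0$ put
\[
u_0=\bar u+\epsilon(e^{\rho/\epsilon}-1).
\]
Then $u-\delta'<u_0<u$. On $\partial\Omega$ we have $ju_0=(x,\bar u,D\bar u+aD\phi)$, so $Tu_0(\partial\Omega)\subset\partial\Omega^*$. As $\epsilon\to0$, the jets of $u_0$ accumulate only on the jets of $\bar u$ and on \eqref{rays}. So they lie in $\cU$, and $Tu_0(\Ob)$ lies in an arbitrarily small neighbourhood of $\Osb$.

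With $s=e^{\rho/\epsilon}\in(0,1]$ we have, near $\partial\Omega$,
\[
W[u_0]=W[\bar u]+O(\epsilon)+\int_0^s\Big[D^2\rho-A_{p_k}(x,\bar u,D\bar u+tD\rho)\rho_k+\frac1\epsilon D\rho\otimes D\rho\Big]dt .
\]
On $\partial\Omega$, the first two terms of the integrand agree on tangent vectors with $a(D^2\phi-A_{p_k}\phi_k)$, which is positive by \eqref{conv}. Hence the integrand is positive definite on $\partial\Omega$ for some $\epsilon=\epsilon_0$. It remains so on a fixed collar of $\partial\Omega$, for all $\epsilon\le\epsilon_0$. Outside this collar $u_0\to\bar u$ in $C^2$. Thus $W[u_0]>0$ on $\Ob$ for small $\epsilon$.

Finally, suppose $Tu_0(\Omega)\not\subset\Omega^*$. Then $\phi^*(Tu_0)$ has a nonnegative interior maximum. At that point $Tu_0$ is close to $\partial\Omega^*$, so $D\phi^*\ne0$, while $DTu_0$ is invertible. This is impossible at a critical point. Hence $u_0$ is admissible.
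\end{proof}

\section{Global regularity II: $C^2$ estimates}\label{s:est}

This section is devoted to the following a priori estimate.

\begin{theorem}\label{est}
Let $H\in C^2(\Ob\times J_0)$ be positive, and let $v\in C^{2,\alpha}(\Ob)$ be admissible with $\mu[v]=H(\cdot,v)$. Then $\|v\|_{C^{3,\alpha}(\Ob)}\le C$, where $C$ depends only on $\alpha$, the data of Theorem \ref{main} (including $u$), and a bound for $\|\log H\|_{C^2}$.
\end{theorem}

Throughout the section, the constants $c,C>0$ and those implied by $O(\cdot)$ have this dependence. By \eqref{DT} the equation is
\begin{equation}\label{mate}
\log\det w=B(jv),\qquad B=\log H-\log\big(f^*(Y)|\det Y_p|\big)\in C^2,
\end{equation}
where $f^*$ and $H$ are now extended as positive $C^2$ functions. By \eqref{chi} and (E2) we have $v\in C^{3,\alpha}(\Ob)\cap W^{4,n}_{\rm loc}(\Omega)$. It remains to bound $\theta$ from below on $\partial\Omega$ and $M:=\max_{\Ob}\tr w$ from above. Both bounds are immediate if $n=1$, so let $n\ge2$.

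Write $(w^{ij})=w^{-1}$, $\cT=\tr w+\tr w^{-1}$ and
\[
LF=w^{ij}(\nabla^2_vF)_{ij}-B_{p_k}D_kF.
\]
Since $c\le\det w\le C$, both traces are at least $c$. Differentiating \eqref{mate} gives $Lv_k=O(\tr w^{-1})$. As $D^2v=w+O(1)$, the chain rule then gives, for any $C^2$ function $F(x,r,p)$,
\begin{equation}\label{LF}
L[F(jv)]=F_{p_kp_l}w_{kl}+O(\tr w^{-1})=O(\cT),
\end{equation}
with constants depending also on $\|F\|_{C^2}$.

\subsection*{Boundary estimates}

\begin{lemma}\label{bdry}
On $\partial\Omega$ we have $\theta\ge c$ and $\chi\le CM^{\kappa}$, where $\kappa=\frac{n-2}{n-1}$.
\end{lemma}

\begin{proof}
\step{Step 1. Barriers.}
Put $\hat\phi=\phi+K\phi^2$ and $\epsilon=\min\{c_0,1/(4K)\}$. On the collar $\{-\epsilon\le\phi\le0\}$ we have $\hat\phi\le\frac34\phi$, and by \eqref{conv}
\[
L\hat\phi\ge\tfrac{c_0}4\tr w^{-1}+w^{ij}\big(\tfrac{c_0}4\delta_{ij}+2K\phi_i\phi_j\big)-C,
\]
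with $C$ independent of $K$. By the arithmetic-geometric mean inequality the middle term is at least $cK^{1/n}$. Fix $K$ so that $L\hat\phi\ge\frac{c_0}4\tr w^{-1}$ on the collar.

On $\Omega'=\{x\in\Omega;\ \phi+h>-\epsilon\}$ both $\phi$ and $h$ exceed $-\epsilon$. So $Lh\ge c_0\tr w-C\tr w^{-1}$ there, by \eqref{conv} and \eqref{LF}. For a large constant $\Lambda\ge1$, the function $b=\Lambda\hat\phi+h$ therefore satisfies
\[
Lb\ge c\cT\ \text{ in }\Omega',\qquad b=0\ \text{ on }\partial\Omega,\qquad b\le-\tfrac34\epsilon\ \text{ on }\partial\Omega'\cap\Omega.
\]

\step{Step 2. Obliqueness.}
Let $x_0$ minimise $\theta$ over $\partial\Omega$. By \eqref{LF}, $L\theta\le C\cT$. So for a large constant $C_1$ we have $L(\theta-C_1b)\le0$ in $\Omega'$ and $\theta-C_1b\ge\theta(x_0)$ on $\partial\Omega'$. Thus $\theta-C_1b$ has its minimum at $x_0$. Since $\beta$ points outwards, \eqref{chi} gives
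\begin{equation}\label{up}
D_\beta\theta\le C_1D_\beta b=C_1(\Lambda+\chi)\theta\quad\text{at }x_0 .
\end{equation}
On the other hand, \eqref{DT} implies $G_{x_i}+G_rp_i+G_{p_l}A_{li}=0$ on $\cU$. Differentiating this in $p_k$, we find
\[
D_i\beta_k=G_{p_kp_l}w_{li}-A_{il,p_k}\beta_l-G_r\delta_{ik}.
\]
Hence, by \eqref{chi} and \eqref{conv},
\[
D_\beta\theta=\nabla^2_v\phi(\beta,\beta)+\chi\,G_{pp}(D\phi,D\phi)-G_r\theta\ge c(1+\chi)-C\theta\quad\text{on }\partial\Omega.
\]
Comparing with \eqref{up} and dividing by $1+\chi$ gives $\theta(x_0)\ge c$.

\step{Step 3. The bound for $\chi$.}
From $\det w\le C$ we get $\tr w\le C(\tr w^{-1})^{n-1}$. Hence $Lh\le C\cT\le CM^\kappa\tr w^{-1}$. For a large constant $C_2$, the function $h-C_2M^\kappa\hat\phi$ is thus a supersolution on the collar and nonnegative on its boundary. So it is nonnegative on the collar. It vanishes on $\partial\Omega$, and taking the normal derivative gives $\chi\le C_2M^\kappa$.
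\end{proof}

\subsection*{The Pogorelov estimate}
For a constant unit vector $\xi$ write $w_{\xi\xi}=w(\xi,\xi)$ and $\dot w=D_\xi w$. Third derivatives of $v$ commute, so
\begin{equation}\label{codazzi}
Dw_{\xi\xi}=\dot w\xi+R,\qquad\text{where }|R|\le C\tr w\ \text{ and }\ R\cdot\xi=0 .
\end{equation}

\begin{lemma}\label{int}
{\rm(i)} There is a function $\Psi(x,r,p)$, with $C^2$ norm at most $C$, such that $L[\Psi(jv)]\ge\cT-C$ in $\Omega$.

{\rm(ii)} Almost everywhere in $\Omega$ we have $L\log w_{\xi\xi}\ge-C(\tr w/w_{\xi\xi})^2\,\cT$.
\end{lemma}

\begin{proof}
In pointwise computations we rotate so that $w$ is diagonal, with eigenvalues $\lambda_i$.

(i) Fix $y_0\in\Omega^*$ and a small $\epsilon>0$. Define $S$ near $\Ob\times J_0$ by $g^\epsilon(x,y_0,S(x,r))=r$, so that $S$ is a small perturbation of $g^*(x,y_0,r)$. By \eqref{geps}, Lemma \ref{leaf} applies with some $a>0$. With Cauchy's inequality it shows that $k=S(\cdot,v)$ satisfies
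\[
Lk\ge2c\tr w^{-1}-C-C\sum_i\frac{|k_i|}{\lambda_i}\ge c\tr w^{-1}-C-C_3w^{ij}k_ik_j .
\]
Hence $Le^{C_3k}\ge c\tr w^{-1}-C$. By \eqref{LF} we may take $\Psi=|p|^2+C_4e^{C_3S}$ with $C_4$ large.

(ii) Put $\eta=w\xi$ and $\|\dot w\|^2=w^{ik}w^{jl}\dot w_{ij}\dot w_{kl}$. Differentiate \eqref{mate} twice in the direction $\xi$, and apply \eqref{LF} to $A(\xi,\xi)$. This gives
\[
Lw_{\xi\xi}=\|\dot w\|^2+w^{ij}A_{ij,p_kp_l}\eta_k\eta_l+O(\cT\tr w).
\]
By \eqref{a3w} and $\eta_i=\lambda_i\xi_i$, the middle term is at least $-C|\eta|\sum_i|\eta_i|/\lambda_i\ge-C\tr w$.

Next take a basis $e_1,\dots,e_n$ which is orthonormal for $w$, with $e_1=\xi/\sqrt{w_{\xi\xi}}$. Then $\|\dot w\|^2=\sum_{i,j}\dot w(e_i,e_j)^2$, and by \eqref{codazzi}
\begin{align*}
w^{ij}D_iw_{\xi\xi}D_jw_{\xi\xi}&=w_{\xi\xi}\,\dot w(e_1,e_1)^2+\sum_{i>1}\big(\sqrt{w_{\xi\xi}}\,\dot w(e_1,e_i)+R\cdot e_i\big)^2\\
&\le w_{\xi\xi}\|\dot w\|^2+2w^{ij}R_iR_j .
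\end{align*}
Substitute both estimates into
\[
L\log w_{\xi\xi}=\frac{Lw_{\xi\xi}}{w_{\xi\xi}}-\frac{w^{ij}D_iw_{\xi\xi}D_jw_{\xi\xi}}{w_{\xi\xi}^2}.
\]
The terms in $\|\dot w\|^2$ cancel, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{est}]
\step{Step 1. The test function.}
We measure $w$ in a metric for which $\beta$ is normal to $\partial\Omega$. Let $c_1$ be the lower bound for $\theta$ from Lemma \ref{bdry}. Take a smooth function $\vartheta\ge c_1/2$ on $\R$ with $\vartheta(s)=s$ for $s\ge c_1$, and put
\[
a(\xi)=\Big|\xi-\frac{D_\xi\phi}{\vartheta(\theta)}\beta\Big|^2+(D_\xi\phi)^2 .
\]
For unit vectors $\xi$ we have $c\le a(\xi)\le C$, and $a(\xi)$ is a function of $jv$ with bounded $C^2$ norm. With $K$ to be chosen, let
\[
\Phi(x,\xi)=\log\frac{w_{\xi\xi}}{a(\xi)}+K\Psi(jv)
\]
attain its maximum over $\Ob\times\mathbf S^{n-1}$ at $(x_0,\xi)$. Maximality in $\xi$ gives $w_{\xi\xi}\ge c\tr w$ at $x_0$, hence near $x_0$, with $c$ independent of $K$. By Lemma \ref{int} and \eqref{LF},
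\[
L\Phi(\cdot,\xi)\ge(K-C_5)\cT-CK\quad\text{almost everywhere near }x_0,
\]
with $C_5$ independent of $K$. Fix $K=C_5+1$. Maximality of $\Phi$ now also gives $w_{\xi\xi}(x_0)\ge cM$.

If $x_0\in\Omega$, the strong maximum principle forces $\cT(x_0)\le CK$, and so $M\le C$.

\step{Step 2. A boundary maximum.}
Suppose $x_0\in\partial\Omega$. We show that
\begin{equation}\label{goal}
M\le C(1+\chi(x_0)).
\end{equation}
For $\tau$ tangent to $\partial\Omega$ at $x_0$, \eqref{chi} gives
\[
w(\tau+s\beta,\tau+s\beta)=w(\tau,\tau)+s^2\chi\theta,\qquad a(\tau+s\beta)=|\tau|^2+s^2\theta^2 .
\]
So we may take $\xi$ to be either parallel to $\beta$ or tangential. In the first case $w_{\xi\xi}\le C\chi$, and \eqref{goal} follows.

Let $\xi$ be tangential. By \eqref{chi}, $D_\beta[F(jv)]=O(1+\chi)$ at $x_0$ for any $F$ of bounded $C^1$ norm. Thus $D_\beta\Phi\ge0$ yields
\[
D_\beta w_{\xi\xi}\ge-C(1+\chi)M .
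\]
The function $h-\chi(x_0)\phi$ vanishes on $\partial\Omega$ and has zero gradient at $x_0$. So $D_{\xi\xi}h=\chi D_{\xi\xi}\phi$ at $x_0$. Differentiating $Dh=w\beta$, and using \eqref{codazzi} and \eqref{conv}, we obtain
\[
C\chi\ge D_{\xi\xi}h=D_\beta w_{\xi\xi}+G_{pp}(w\xi,w\xi)+O(M)\ge cM^2-C(1+\chi)M .
\]
This proves \eqref{goal}. Lemma \ref{bdry} now gives $M\le C(1+M^\kappa)$ with $\kappa<1$. So $M\le C$, and (E2) completes the proof.
\end{proof}

\section{Global regularity III: the method of continuity}\label{s:cont}

We can now carry out the plan described in the introduction.

\begin{theorem}\label{approx}
For each $\delta'\in(0,\delta)$ there is an admissible $v\in C^{3,\alpha}(\Ob)$ with $\mu[v]=f$ and $u-\delta'\le v\le u$.
\end{theorem}

\begin{proof}
Take $u_0$ from Theorem \ref{start}. Put $f_0=\mu[u_0]\in C^2(\Ob)$ and $d=\min(u-u_0)>0$. Choose $\Lambda>1$ with $\Lambda f_0>f$ on $\Ob$, and set
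\[
\gamma(s)=\Lambda^{-(1-s/d)_+^4},\qquad f_t=(1-t)\Lambda f_0+tf\quad(0<t\le1).
\]
Then $\gamma(0)=1/\Lambda$, $\gamma'>0$ on $(-\infty,d)$, and $\gamma=1$ on $[d,\infty)$. We look for admissible $v\in C^{2,\alpha}(\Ob)$ solving
\begin{equation}\label{Pt}
\mu[v]=\gamma(v-u_0)\big[(1-t)\Lambda f_0+tf\big],\qquad 0\le t\le 1.
\end{equation}
For $t=0$ the function $u_0$ is a solution. By Theorem \ref{est}, all solutions are bounded in $C^{3,\alpha}(\Ob)$, uniformly in $t$. This bound may depend on $u_0$.

\step{Step 1. For $t<1$ every solution satisfies $u_0\le v\le u$.}
The bracket in \eqref{Pt} is greater than $f$ and at most $\Lambda f_0$. On $\{v>u\}$ we have $\gamma(v-u_0)=1$, so $\mu[v]>f$. On $\{u_0>v\}$ we have $\gamma(v-u_0)<1/\Lambda$, so $\mu[u_0]>\mu[v]$. By Lemma \ref{comp}, both of these open sets are empty.

\step{Step 2. Closedness.}
Let $v_m$ solve \eqref{Pt} for $t_m<1$, with $t_m\to t\in[0,1]$. A subsequence converges in $C^3(\Ob)$ to some $v\in C^{3,\alpha}(\Ob)$. This function satisfies \eqref{Pt} and $u_0\le v\le u$, and its jets lie in $\cN$. Since $W[v]\geq0$ and $\mu[v]>0$, we have $W[v]>0$. Also $Tv(\partial\Omega)\subset\partial\Omega^*$. The set $Tv(\Omega)$ is open and contained in $\Osb$, hence in $\Omega^*$. So $v$ is admissible.

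\step{Step 3. Openness.}
Let $v$ solve \eqref{Pt} for some $t<1$, and write $\mu=\mu[v]$. By Lemma \ref{adm},
\begin{equation}\label{mass}
\int_\Omega\mu[v]=\int_{\Omega^*}f^*=\int_\Omega f .
\end{equation}
So $\gamma(v-u_0)<1$ somewhere, and the function $q=(\gamma'/\gamma)(v-u_0)\ge0$ is not identically zero.

A variation $\dot v$ of $v$ changes $Tv$ by $Y_pD\dot v+Y_r\dot v=(DTv)X$, where
\[
X=w^{-1}D\dot v+\dot v\,\mathbf b,\qquad \mathbf b=(DTv)^{-1}Y_r .
\]
It therefore changes $\log\mu$ by $\Div X+X\cdot D\log\mu$, and changes $h$ by $Dh\cdot X$. We linearise the logarithm of \eqref{Pt} together with the boundary condition $G(jv)=0$. By \eqref{chi} the result is an oblique elliptic problem, whose homogeneous form is
\begin{equation}\label{lin}
\Div(\mu X)-\mu q\dot v=0\ \text{ in }\Omega,\qquad X\cdot D\phi=0\ \text{ on }\partial\Omega .
\end{equation}
Let $\dot v$ solve \eqref{lin}, and consider the adjoint problem
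\[
\Div(\mu w^{-1}D\zeta)-\mu\,\mathbf b\cdot D\zeta-\mu q\zeta=\dot v\ \text{ in }\Omega,\qquad w^{ij}\phi_i\zeta_j=0\ \text{ on }\partial\Omega .
\]
By the strong maximum principle and Hopf's lemma, its homogeneous solutions are constant. They vanish because $q\not\equiv0$. As $v\in C^{3,\alpha}(\Ob)$, (E1) applies and provides a solution $\zeta$. Multiplying \eqref{lin} by $\zeta$ and integrating by parts twice gives $\int_\Omega\dot v^2=0$.

By (E1) again, the linearisation is an isomorphism. The implicit function theorem gives, for nearby $t$, solutions of \eqref{Pt} and $G(jv)|_{\partial\Omega}=0$ which are close to $v$ in $C^{2,\alpha}(\Ob)$. Their functions $h$ vanish on $\partial\Omega$ and are $C^1$ close to that of $v$. Since $\chi>0$, they are negative in $\Omega$. So these solutions are admissible.

\step{Step 4. The factor $\gamma$ disappears.}
By Steps 2 and 3, \eqref{Pt} is solvable for all $t<1$. Step 2 then gives a solution for $t=1$ with $u_0\le v\le u$. It satisfies $\mu[v]=\gamma(v-u_0)f\le f$. Since \eqref{mass} holds for every admissible function, $\mu[v]=f$.
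\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{approx} there are admissible solutions $v_m$ of $\mu[v_m]=f$ converging uniformly to $u$. Theorem \ref{est} with $H=f$ bounds them in $C^{3,\alpha}(\Ob)$, independently of $m$. Hence $u\in C^{3,\alpha}(\Ob)$.
\end{proof}

\end{document}
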